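\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\RP}{\mathcal{RP}_p}
\newcommand{\hS}{\hat{\mathsf S}}
\newcommand{\hA}{\hat{\mathsf A}}
\newcommand{\M}{\mathtt M}
\newcommand{\Q}{\mathtt Q}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[The third minimal dimension]{The third minimal dimension for projective
representations of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the third minimal dimension of a faithful irreducible
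representation of a double cover of $\mathsf S_n$ or $\mathsf A_n$, and the
representations attaining it, in every characteristic other than $2$ and for
all $n\ge16$. This range is best possible. We also prove an explicit,
asymptotically sharp spin analogue of James' theorem on minimal dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Schur double cover $\hS_n$ or $\hA_n$ of the symmetric or
alternating group, and let $\F$ be an algebraically closed field of
characteristic $p\ne2$. We study faithful irreducible $\F G$-modules of small
dimension.

In characteristic $0$ these modules are labeled by strict partitions $\la$ of
$n$. In general, define the {\em level} of such a module $W$ to be the least
value of $n-\la_1$ for which $W$ is a composition factor of the reduction
modulo $p$ of a module labeled by $\la$. The modules of levels $0$ and $1$ are
the {\em basic} and {\em second basic} modules. We call those of level $2$
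{\em third basic}.

Put $\ka_m=1$ if $p\mid m$ and $\ka_m=0$ otherwise. Put $\epsilon=2$ for
$G=\hS_n$ and $\epsilon=3$ for $G=\hA_n$. By Wales \cite{W}, the basic and
second basic modules have dimensions
$$a(G)=2^{\lfloor\frac{n+1-\epsilon-\ka_n}2\rfloor},\qquad
b(G)=2^{\lfloor\frac{n-\epsilon-\ka_{n-1}}2\rfloor}(n-2-\ka_n-2\ka_{n-1}).$$
Kleshchev and Tiep \cite{KT} proved that for $n\ge12$ all other faithful
irreducible modules have dimension at least $2b(G)$. To our knowledge this has
remained the best general bound. Set
$$q_n=\tfrac12(n-1)(n-4),\qquad
c_n=q_n-2\ka_{n-2}-\ka_{n-3}-(n-3)\ka_{n(n-3)}.$$
For $n\ge8$ the third basic modules have dimension
$$c(G)=2^{\lfloor\frac{n-\epsilon-\ka_{n-2}}2\rfloor}c_n$$
(Proposition~\ref{PThird}), which is of order $n\,b(G)$.

\begin{ThmA}
Let $n\ge16$ and let $W$ be a faithful irreducible $\F G$-module with
$\dim W\le c(G)$. Then $W$ is basic, second basic or third basic. Thus the
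three minimal dimensions are $a(G)$, $b(G)$ and $c(G)$.
\end{ThmA}

The range cannot be extended to $n=15$. For $p=0$, the modules of $\hA_{15}$
labeled by $(5,4,3,2,1)$ have dimension $4576$, while $c(\hA_{15})=4928$.

The second theorem treats all levels. Put $\ka'_m=\ka_m$ for $m\neq3$ and
$\ka'_3=1$, and let
$e_m(G)=2^{\lfloor(n-\epsilon-\ka_{n-m}-\ka_m')/2\rfloor}$.

\begin{ThmB}
Let $m\ge1$ and $n\ge50m$. Every faithful irreducible $\F G$-module $W$ of
level at least $m$ satisfies
$$\dim W\ge e_m(G)\binom{n-2m-2}{m}.$$
Some module of level $m$ has dimension at most $e_m(G)\binom nm$.
\end{ThmB}

So for fixed $m$ the bound is asymptotically sharp, uniformly in $p$. We do not
claim that the constant $50$ is optimal. For $n\ge3m+2$ we also classify the
modules of level exactly $m$ and bound each of their dimensions from both sides
(Theorem~\ref{TLevel}).

The proofs are organized as follows. As in \cite{KT}, we work with supermodules
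over twisted group algebras (\S2). In \S3 we show that the level is detected by
products of the elements $1+\sigma+\sigma^2$, where $\sigma$ runs over lifts of
disjoint $3$-cycles. This takes the place of the analysis of Jantzen--Seitz
partitions in \cite{KT}. Levels $2$ and $3$ are treated in \S4. For a module of
higher level we restrict to a product of two smaller groups and find composition
factors that are large on both sides, with a variant for $p=3$ (\S5). Here we use
the known decomposition matrices for $n\le13$. Theorem~B is proved in \S6.

For linear representations of $\mathsf S_n$, the asymptotic theorem is due to
James \cite{J2}. Explicit versions were given by Kleshchev, Morotti and Tiep
\cite{KMT}, and dimensions up to $n^3$ were classified by M\"uller \cite{Mu}.
Kleshchev, Larsen and Tiep \cite{KLT} compare level with a notion of rank in the
linear case, and \S3 is in the same spirit. Lemmas~\ref{LSub} and~\ref{LKer} are
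modeled on James' submodule and kernel intersection theorems \cite{J1}. The
characterization of basic modules by $3$-cycles goes back to \cite{W}. The new
composition factors contributed by two-part partitions, among them the third
basic modules, were labeled by Morotti \cite{Mo}. We prove the formula for
$c(G)$ for completeness and claim no priority for it.

\section{Preliminaries}

\subsection{Twisted group algebras}
Let $\Sigma$ be the Clifford superalgebra on anticommuting odd generators
$\ga_1,\dots,\ga_n$ with $\ga_i^2=1$, and put $v_{ij}=(\ga_i-\ga_j)/\sqrt2$. We
realize the twisted group algebra $\T_n$ of \cite[\S2.3]{KT} as the subalgebra
of $\Sigma\otimes\F\mathsf S_n$ generated by the odd elements
$t_{ij}=v_{ij}\otimes(i,j)$. Thus $t_{ji}=-t_{ij}$, $t_{ij}^2=1$, and
$t_{ij}t_{kl}t_{ij}=-t_{s(k)s(l)}$ for $s=(i,j)$. For
$I\subseteq\{1,\dots,n\}$, let $\T_I$ be generated by the $t_{ij}$ with
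$i,j\in I$. We write $\res_a$ and $\res_{a,j}$ for restriction to $\T_a$ and to
$\T_a\otimes\T_j$.

\subsection{Supermodules}
We refer to \cite[Chapters 12, 22]{K} and \cite[\S2]{KT} for the following
facts and for the combinatorics of contents and of normal and good nodes. The
irreducible $\T_n$-supermodules $D^\la$ are labeled by the set $\RP(n)$ of
restricted $p$-strict partitions. The supermodule $V=D^\la$ has type $\M$ (we
write $a(V)=0$) if $n$ minus the number of parts of $\la$ not divisible by $p$
is even. Otherwise it has type $\Q$ (we write $a(V)=1$). Its irreducible
constituents have dimension $2^{-a(V)}\dim V$ for $\hS_n$ and $\frac12\dim V$
for $\hA_n$. Put
$$\|V\|=2^{-a(V)/2}\dim V .$$
The irreducible supermodules of a tensor product are the $X\circledast Y$, and
$\|X\circledast Y\|=\|X\|\,\|Y\|$. The product has type $\M$ exactly when $X$
and $Y$ have the same type.

\begin{Lemma}\label{LPair}
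Let $V$ be irreducible, and let $V'$ be a subquotient of $\res_{a,j}V$ that is
stable under the endomorphisms of $V$. If $X\circledast Y$ is a composition
factor of $V'$, then its copies in $V'$ have total dimension at least
$\eta\dim X\dim Y$. Here $\eta=2$ if $(V,X,Y)$ has types $(\Q,\M,\M)$,
$\eta=\frac12$ for $(\M,\Q,\Q)$, and $\eta=1$ otherwise. In all cases
$\eta\dim X\dim Y\ge2^{a(V)/2}\|X\|\,\|Y\|$.
\end{Lemma}
\begin{proof}
We have $\dim X\circledast Y=2^{-a(X)a(Y)}\dim X\dim Y$. If $V$ has type $\Q$,
its odd automorphism forces the factors of type $\M$ to have even multiplicity.
\end{proof}

\subsection{Branching and levels}
Let $S^\la$ be the irreducible supermodule in characteristic $0$ labeled by a
strict partition $\la$ with $h$ parts, and let $\bar S^\la$ be its reduction
modulo $p$. Then $\|S^\la\|=2^{(n-h)/2}g_\la$, where $g_\la$ counts standard
shifted tableaux; for instance $g_{(n-2,2)}=q_n$. If $\nu$ is a strict partition
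obtained by removing a node from $\la$, the copies of $S^\nu$ make up the
fraction $g_\nu/g_\la$ of the dimension of $\res_{n-1}S^\la$. There are no other
constituents \cite{HH}. The block of $\bar S^\la$ is determined by the multiset
of contents of $\la$.

The modular branching rules are as follows (\cite{K,KS}, see
\cite[Theorem 2.4]{KT}). We have
\begin{equation}\label{EBr}
\res_{n-1}D^\la\cong e_0D^\la\oplus\bigoplus_{i\ne0}2^{a(D^\la)}e_iD^\la .
\end{equation}
If the number $\eps_i(\la)$ of $i$-normal nodes is positive, then $e_iD^\la$ has
socle $D^{\tilde e_i\la}$, and this factor has multiplicity $\eps_i(\la)$.
Otherwise $e_iD^\la=0$. The supermodule $e_iD^\la$ is irreducible if
$\eps_i(\la)=1$, and $\eps_i(\la)$ is the longest string of $i$'s that ends a
weight of $D^\la$. Removing any normal node gives a composition factor, provided
that the result lies in $\RP(n-1)$.

Let $A_n$ and $B_n$ be the basic and second basic supermodules. By \cite{W},
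\begin{equation}\label{EAB}
\|A_n\|=2^{(n-1-\ka_n)/2},\qquad
\|B_n\|=(n-2-\ka_n-2\ka_{n-1})\|A_{n-1}\| .
\end{equation}
By branching in characteristic $0$, an irreducible $V$ has level $\lev V\le m$
if and only if it is a composition factor of the supermodule induced from
$A_{n-m}$. Hence:
\begin{itemize}
\item[(L1)] composition factors of $\res_{n-j}V$ have level at most $\lev V$;
\item[(L2)] irreducible subsupermodules of $\res_{n-j}V$ have level at least
$\lev V-j$.
\end{itemize}
We call $V$ {\em large} if $\lev V\ge2$.

\subsection{Small $n$}
Put $E_r=A_r$ for $r\ne3$, and $E_3=D^{(2,1)}$. By \cite{KT} for $r\ge12$ and
\cite{MA} for $r\le11$, the supermodule $E_r$ minimizes both $\dim E$ and
$2^{-a(E)}\dim E$ over irreducible $\T_r$-supermodules $E$. In particular
\begin{equation}\label{EMin}
\|E\|\ge\|E_r\|=2^{(r-1-\ka'_r)/2}\ge2^{(r-2)/2}.
\end{equation}
The next lemma records data from the decomposition matrices \cite{MA}; compare
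\cite[\S6.2]{KT}.

\begin{Lemma}\label{LSmall}
Let $X$ be a large irreducible $\T_a$-supermodule.
\begin{enumerate}
\item[(i)] Let $a=11$. If $p\ne3,5$, then $\dim X\ge1056$, unless $p=11$ and $X$
has level $2$ and dimension $864$. If $p=5$, then $\dim X\ge1120$, unless
$X=D^{(5,3,2,1)}$, of type $\M$ and dimension $528$.
\item[(ii)] Let $a=12$. Then $\dim X\ge1408$ if $p\ne3,5$, and $\dim X\ge1344$
if $p=5$.
\item[(iii)] Let $a=13$. Then $\dim X\ge1664$. Moreover $\dim X\ge2240$ if
$p=5$, and $\dim X\ge3456$ if $p=3$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{LUniv}
Let $p\ne3$ and let $Y'$ be a large irreducible $\T_{11}$-supermodule. Then
$\res_jY'$ has pairwise non-isomorphic composition factors of the following
dimensions and types.
$$\begin{array}{c|c|c}
j&p\ne5&p=5\\ \hline
5&4_\M,\ 12_\Q,\ 8_\Q&\text{not needed}\\
6&16_\M,\ 20_\M&20_\M,\ 8_\Q,\ 8_\Q\\
7&72_\Q\quad(32_\Q,\ 40_\Q\text{ if }p=7)&8_\M,\ 28_\M,\ 40_\Q\\
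8&112_\M&48_\M,\ 64_\M\quad\text{or}\quad16_\Q,\ 96_\Q,\ 64_\M
\end{array}$$
\end{Lemma}
\begin{proof}
We claim that $\res_8Y'$ contains all composition factors of $\bar S^{(6,2)}$,
or all those of $\bar S^{(5,3)}$ together, if $p=5$, with those of
$\bar S^{(5,2,1)}$. The table then follows from branching in characteristic $0$
and the decomposition matrices for $j\le8$.

If $p=0$ or $p\ge11$, then $\T_{10}$ is semisimple, and $\res_{10}Y'$ has a
factor $S^\nu$ with $\nu_2\ge2$. We may take $\nu\ne(4,3,2,1)$, since the only
irreducible containing $S^{(4,3,2,1)}$ is the projective $S^{(5,3,2,1)}$. Such a
$\nu$ contains $(6,2)$ or $(5,3)$.

If $p=7$, then $S^{(6,2)}$ and $S^{(5,3)}$ have defect zero. Here $Y'$ is either
$\bar S^\la$ with $\la$ one of $(9,2)$, $(6,5)$, $(8,2,1)$, $(6,3,2)$, $(5,4,2)$,
$(5,3,2,1)$, or the only large factor of $\bar S^{(7,4)}$ or $\bar S^{(8,3)}$.
The claim follows in each case.

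If $p=5$, then $Y'$ is $\bar S^{(9,2)}$ or has label $(8,3)$, $(7,3,1)$,
$(6,3,2)$, $(5,4,2)$ or $(5,3,2,1)$. By branching, $\res_9Y'$ contains one of the
irreducible reductions $\bar S^{(7,2)}$, $\bar S^{(6,2,1)}$, $\bar S^{(5,3,1)}$.
The claim follows again.
\end{proof}

\section{Modules of a given level}

\subsection{Three-cycles}
For a triple $\Delta=\{i,j,k\}$, the element $\sigma=t_{ij}t_{jk}$ has order
$3$, and
$$\theta_\Delta:=1+\sigma+\sigma^2=t_{ij}(t_{ij}+t_{jk}+t_{ki})$$
depends only on $\Delta$. Modulo the $\theta_\Delta$, all anticommutators of the
generators $t_{i,i+1}$ are scalars. So the quotient is an image of a Clifford
superalgebra and has a unique irreducible supermodule. The supermodule $\Sigma$,
on which $t_{ij}$ acts as $v_{ij}$, is killed by all $\theta_\Delta$, and its
composition factors are basic. Thus $A_n$ is the only irreducible supermodule
killed by $\theta_\Delta$.

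An {\em $m$-system} is a set of $m$ disjoint triples. We write $\Theta$, or
$\Theta_m$, for the product of the corresponding elements $\theta_\Delta$. All
such products are conjugate. A {\em transversal} of the system is an $m$-set
meeting each triple.

Fix an $m$-set $I$, and let $U$ be a $\T_{I^c}\otimes\T_I$-supermodule killed by
$\theta_\Delta$ for all $\Delta\subseteq I^c$. The irreducible such $U$ are the
$A_{n-m}\circledast D^\mu$ with $\mu\in\RP(m)$. The induced $\T_n$-supermodule is
$$M=M(U)=\bigoplus_{|J|=m}M_J,$$
where the $M_J$ are the conjugates of $M_I=U$. Let $\pi_J$ be the projection onto
$M_J$. Since $\theta_\Delta$ kills $M_J$ when $\Delta\cap J=\emptyset$, we have
$\Theta_{m+1}M=0$. Hence
\begin{equation}\label{EEasy}
\Theta_mV\ne0\ \Longrightarrow\ \lev V\ge m .
\end{equation}
Moreover, $\Theta=\Theta_m$ is the sum of the elements of a group of order $3^m$
which permutes the transversals regularly. Therefore:
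\begin{itemize}
\item[($*$)] $\Theta M_J=0$ unless $J$ is a transversal; $\Theta M$ lies in the
sum of the $M_J$ over transversals $J$; and for each transversal $J$ the map
$\pi_J:\Theta M\to M_J$ is bijective, with inverse $\Theta|_{M_J}$.
\end{itemize}
Let $L(U)$ be the subsupermodule generated by $\Theta_mM$. Let $R(U)$ be the
subsupermodule of vectors killed by every $\Theta_m$.

\begin{Lemma}\label{LSub}
Let $n\ge3m+1$ and let $U$ be irreducible. For every subsupermodule
$N\subseteq M$, either $\Theta_mN=0$ or $\Theta_mN=\Theta_mM$.
\end{Lemma}
\begin{proof}
Take triples $\{a_i,b_i,b_i'\}$ with $I=\{a_1,\dots,a_m\}$, and let $d,d'$ denote
points outside them. The elements
\begin{equation}\label{EOps}
t_{b_ib_i'},\qquad t_{dd'},\qquad t_{a_ia_j}t_{b_ib_j}t_{b_i'b_j'},\qquad
t_{a_id}+t_{b_id}+t_{b_i'd}
\end{equation}
commute with $\Theta$, and so preserve $\Theta N$. The first three commute with
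$\pi_I$. On $\Theta M$ we have $\pi_It_{a_id}=0$, because no transversal contains
$d$. So $\pi_I$ intertwines the fourth element with $t_{b_id}+t_{b_i'd}$. On $U$
we also have $t_{b_id}-t_{b_i'd}=t_{b_ib_i'}$.

Since a point $d$ exists, these operators generate the action of $\T_{I^c}$ on
$U$, and then also that of $\T_I$. Hence $\pi_I(\Theta N)$ is $0$ or $U$. Now
apply ($*$).
\end{proof}

\subsection{A kernel theorem}
Let $P_m$ be the tensor product of $\Sigma$ with the permutation module on
$m$-tuples $\mathbf a$ of distinct points. It is a $\T_n$-supermodule of the form
$M(\tilde U)$, where $\tilde U$ is induced from the $\T_{I^c}$-supermodule
$\Sigma$. Its composition factors have level at most $m$. Write
$\mathbf a^{(r)}$ for $\mathbf a$ with its $r$th entry deleted. The maps
$$\partial_r(\xi\otimes\mathbf a)=\xi\otimes\mathbf a^{(r)},\qquad
\bar\partial_r(\xi\otimes\mathbf a)=\ga_{a_r}\xi\otimes\mathbf a^{(r)}
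\qquad(1\le r\le m)$$
are respectively even and odd homomorphisms $P_m\to P_{m-1}$. Let $K_m$ be their
common kernel.

\begin{Lemma}\label{LKer}
Let $n\ge3m+1$. Then $K_m=L(\tilde U)$. For irreducible $U$, all composition
factors of $M(U)/L(U)$ and of $R(U)$ have level less than $m$.
\end{Lemma}
\begin{proof}
For a set $\Omega$ of points, let $K_m(\Omega)$ consist of the elements of $K_m$
involving only tuples from $\Omega$. Let $L_m(\Omega)$ be the sum of the spaces
$\Theta P_m$ over the $m$-systems inside $\Omega$. Since $\Theta_mP_{m-1}=0$, we
have $L_m(\Omega)\subseteq K_m(\Omega)$. We prove equality for $|\Omega|\ge3m+1$
by induction on $m$. The case $m=0$ is trivial.

First let $\Omega'\subseteq\Omega$ with $|\Omega'|\ge3m$, let $z\in\Omega'$, and
let $x\in K_m(\Omega')$. The terms of $x$ with $z$ in position $r$ define an
element of $K_{m-1}(\Omega'\setminus z)=L_{m-1}(\Omega'\setminus z)$. Write it as
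a sum of elements $\Theta'y$. For each of these, choose
$b,b'\in\Omega'\setminus z$ outside the system of $\Theta'$. Insert $z$ in
position $r$ of $\Theta'y$ and apply $\theta_{\{z,b,b'\}}$. The result lies in
$L_m(\Omega)$, and it differs from the inserted element only by terms not
involving $z$. Subtracting these elements for all $r$ gives
$x\in L_m(\Omega)+K_m(\Omega'\setminus z)$.

Repeating this, we reduce to $x\in K_m(\Omega')$ with $|\Omega'|=3m-1$. Choose
distinct $b,b'\in\Omega\setminus\Omega'$. Write $x=\sum_ax_a\otimes a$ according
to the last entry. Then
$x_a\in K_{m-1}(\Omega'\setminus a)=L_{m-1}(\Omega'\setminus a)$, and
$\sum_ax_a=\sum_a\ga_ax_a=0$. Consequently
$$\sum_a(t_{bb'}+t_{b'a}+t_{ab})(x_a\otimes a)
=t_{bb'}x+\sum_av_{b'a}x_a\otimes b'+\sum_av_{ab}x_a\otimes b=t_{bb'}x .$$
Thus $x=\sum_a\theta_{\{a,b,b'\}}(x_a\otimes a)\in L_m(\Omega)$, as required.

It follows that $P_m/L(\tilde U)$ embeds in a sum of copies of $P_{m-1}$. By
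Frobenius reciprocity, every irreducible $U$ is a quotient of $\tilde U$. So
$M(U)/L(U)$ is a quotient of $P_m/L(\tilde U)$.

Finally, take duals using the antiautomorphism that fixes each $t_{ij}$. It fixes
each $\theta_\Delta$, so duality fixes $A_r$ and preserves levels. We have
$M(U)^*\cong M(U^*)$, and $R(U)$ is the annihilator of $L(U^*)$. This gives the
assertion on $R(U)$.
\end{proof}

\subsection{Classification and dimensions}

\begin{Theorem}\label{TLevel}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] If $n\ge3m+1$ and $\lev V=m$, then $\Theta_mV\ne0$.
\item[(ii)] Let $n\ge3m+2$, $\mu\in\RP(m)$ and $U=A_{n-m}\circledast D^\mu$.
Then $M(U)$ has exactly one composition factor $D_n(\mu)$ of level $m$, counted
with multiplicity, and it has the same type as $U$. The $D_n(\mu)$ form a
complete irredundant list of the irreducible supermodules of level $m$.
\item[(iii)] In the setting of {\rm(ii)}, put $N_n(\mu)=\dim D_n(\mu)/\dim U$.
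Then
$$\binom{n-2m-2}m\le N_n(\mu)\le\binom nm ,$$
and $N_n(\mu)\ge3^m$ if $n\ge3m+4$.
\item[(iv)] In the setting of {\rm(ii)}, the $\T_{\Delta^c}$-supermodule
$\theta_\Delta D_n(\mu)$ has a composition factor of level at least $m-1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
An irreducible of level $m$ occurs in $M(U)$ for some irreducible $U$. Write
$L=L(U)$ and $R=R(U)$. By Lemma~\ref{LSub}, every proper subsupermodule of $L$
lies in $R$. So $V:=L/(L\cap R)$ is zero or irreducible. If it is nonzero, then
$\Theta L=\Theta M$, and hence $\Theta V\ne0$ and $\lev V=m$. By
Lemma~\ref{LKer}, all other factors of $M$ have smaller level. This proves (i).

Now let $n\ge3m+2$. Call $J=\{j_1<\dots<j_m\}$ {\em central} if
$0\le j_i-3i\le n-3m-2$ for all $i$. A central $J$ is the set of maxima of the
triples of some $m$-system, and the set of minima of the triples of another. Let
$u_J$ and $w_J$ be the corresponding elements $\Theta$.

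Order $m$-sets componentwise. By ($*$), we have
$u_JM\subseteq\bigoplus_{J'\le J}M_{J'}$, and $w_J$ kills $M_{J'}$ unless
$J'\ge J$. Suppose that $x=\sum_Ju_Jx_J$, summed over central $J$, where the
$x_J\in M_J$ are not all zero. Take $J$ maximal with $x_J\ne0$. Then
$w_Jx=w_Jx_J\ne0$, so $x\notin R$. Hence $\dim V/\dim U$ is at least the number
of central sets.

Every weakly increasing sequence $(j_i-3i)$ in $[0,n-3m-2]$ gives a central set.
So does every sequence in $\{0,1,2\}$ if $n\ge3m+4$. This gives the lower bounds
in (iii), and shows that $V\neq0$. The upper bound is $\dim M/\dim U$.

The same argument shows that $\Theta M\cap R=0$. So
$\Theta V\cong\Theta M\cong U$. Under this identification the elements
\eqref{EOps} generate the action of $\T_{I^c}\otimes\T_I$, by formulas that do
not depend on $U$. Thus $V$ determines $U$, and an odd automorphism of $V$ gives
one of $U$. Conversely, an odd automorphism of $U$ induces one of $V$. This
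proves (ii).

For (iv) we may take $m\ge2$ and $\Delta=\{n-2,n-1,n\}$. Let $u,w\in\T_{n-3}$ be
the elements $\Theta_{m-1}$ for the triples $\{3i-2,3i-1,3i\}$ and
$\{3i,3i+1,3i+2\}$ respectively, where $i<m$. For $x\in M_J$ with
$J=\{3,6,\dots,3m-3,n\}$, ($*$) gives
$$w\theta_\Delta ux=\theta_\Delta wx,\qquad u\theta_\Delta wx=\theta_\Delta ux .$$
So $uw$ is the identity on the nonzero subspace $\theta_\Delta uV$ of
$\theta_\Delta V$. Hence $w$ does not kill every composition factor of
$\theta_\Delta V$, and \eqref{EEasy} applies.
\end{proof}

The next result has no upper bound on the level of $V$.

\begin{Theorem}\label{TDetect}
Let $n\ge3m+4$ and let $V$ be irreducible. Then $\Theta_mV\ne0$ if and only if
$\lev V\ge m$.
\end{Theorem}
\begin{proof}
Suppose that $\Theta_mV=0$. We show that $\lev V<m$ by induction on $m$. If
$\theta_\Delta V=0$, then $V=A_n$; this covers $m=1$. Otherwise $\theta_\Delta V$
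is a nonzero $\T_{n-3}$-supermodule killed by $\Theta_{m-1}$. By induction its
irreducible subsupermodules have level at most $m-2$. So $k:=\lev V\le m+1$ by
(L2). If $k\geq m$, then $n\ge3k+1$, and Theorem~\ref{TLevel}(i) gives
$\Theta_kV\ne0$, a contradiction. The converse is \eqref{EEasy}.
\end{proof}

\section{Modules of levels two and three}

Let $\mu\in\RP(m)$ with $1\le m\le3$, let $n\ge3m+2$, and put $\la=(n-m,\mu)$.
Let $U_0=S^{(n-m)}\circledast S^\mu$. By the shifted Littlewood--Richardson rule
\cite{HH}, the supermodule induced from $U_0$ has $S^\la$-isotypic part of
dimension $g_\la\dim U_0$, and its other constituents have longer first row. All
composition factors of $\bar U_0$ are $A_{n-m}\circledast D^\mu$. Hence:
\begin{itemize}
\item[($\dagger$)] the composition factors of level $m$ make up the fraction
$N_n(\mu)/g_\la$ of the dimension of $\bar S^\la$.
\end{itemize}

\subsection{Third basic modules}
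For $n\ge8$, the only irreducible supermodule of level $2$ is $C_n:=D_n((2))$.

\begin{Proposition}\label{PThird}
For $n\ge8$ we have $N_n((2))=c_n$. Thus
$\|C_n\|=2^{(n-2-\ka_{n-2})/2}c_n$, and the third basic modules have dimension
$c(G)$.
\end{Proposition}
\begin{proof}
Comparing contents, $(n-2,2)$ shares a block with $(n-1,1)$ only if
$p\mid n(n-3)$, and with $(n)$ only if $p\mid n(n-2)$. So ($\dagger$) settles the
case $p\nmid n(n-2)(n-3)$.

Let $p\mid n-2$. The factors of $\bar S^{(n-2,2)}$ are then among $C_n$ and
$A_n$. The part of its restriction with content $1$ consists of copies of
$\bar S^{(n-2,1)}$, and it has fraction $(n-3)/q_n$. Both removable nodes of
$(n-2,1)$ have content $0$, so $\eps_1(C_n)\le1$. As $B_{n-1}$ cannot come from
$A_n$, we get $e_1C_n=B_{n-1}$. Also $\res_{n-1}A_n$ has content $1$ only. So the
copies of $A_n$ account for exactly the copies of $A_{n-1}$ in this part. By
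\eqref{EAB} and ($\dagger$), these make up the fraction $2/(n-3)$ of it. Hence
$N_n((2))=q_n-2$.

Let $p\mid n(n-3)$, so that $n-1$ and $n-2$ are invertible in $\F$. Let $P$ be
the direct summand of $P_2$ consisting of the families $x_{ab}=x_{ba}\in\Sigma$.
It equals $M(\Sigma)$. Here $\T_{n-2}\otimes\T_2$ acts on $\Sigma$ through a
nondegenerate Clifford algebra, so $P$ is a direct sum of copies of
$M(A_{n-2}\circledast A_2)$. Measure dimensions in units of $\dim\Sigma$. Then
$$N_n((2))=\dim L-\dim(L\cap R),\qquad L=L(\Sigma),\ R=R(\Sigma).$$
By Lemma~\ref{LKer}, $L$ is defined by the equations
$\sum_bx_{ab}=\sum_b\ga_bx_{ab}=0$. Being both an image and a kernel, it has the
same dimension as in characteristic $0$, namely $q_n$.

For the form making the monomials of $\Sigma$ orthonormal, the $\ga_a$ and
$\Theta$ are self-adjoint. So $R=L^\perp$ has dimension $2n-2$ and consists of
the families
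$$x_{ab}=y_a+y_b+\ga_bz_a+\ga_az_b\qquad(y_a,z_a\in\Sigma).$$
This parametrization therefore has a kernel of dimension $2$. Put
$$\ga=\sum\ga_a,\quad y=\sum y_a,\quad z=\sum z_a,\quad
y'=\sum\ga_ay_a,\quad z'=\sum\ga_az_a,$$
and $\delta_a=\ga-2\ga_a$. Then $\ga^2=\delta_a^2=n$,
$\delta_a\ga_a=-\ga_a\ga$ and $\ga_a\delta_a=-\ga\ga_a$. The condition $x\in L$
says that for all $a$,
\begin{equation}\label{ESys}
(n-2)y_a+\delta_az_a+y+\ga_az=0,\qquad \delta_ay_a+nz_a+y'-\ga_az'=0 .
\end{equation}
Summing the first equations, with and without a left factor $\ga_a$, gives
$$(n-1)y=z'-\ga z,\qquad(n-2)y'=\ga z'-\ga y-nz .$$
Thus the first equations have exactly one solution for each choice of the $z_a$.
Since $n(n-3)=0$ in $\F$, the second equations then become
$$[\ga y-(n-2)y']+\ga_a[(n-2)z'-2y-\ga z]=0\quad\text{for all }a.$$
Equivalently, both brackets vanish. The brackets equal
$-\frac{n-3}{n-1}\ga z'$ and $-\frac{n-3}{n-1}\ga z$.

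If $p\mid n-3$ there is no condition, and $\dim(L\cap R)=n-2$. Otherwise
$\ga^2=0$, and the kernel of $\ga$ is half of $\Sigma$ because
$\ga\ga_1+\ga_1\ga=2$. Since $z$ and $z'$ vary independently, the solutions of
\eqref{ESys} have dimension $n-1$. So $\dim(L\cap R)=n-3$.
\end{proof}

\subsection{Level three}

\begin{Lemma}\label{LThree}
Let $n\ge16$ and $\mu\in\RP(3)$. Then $N_n(\mu)>2q_n$. If $p=3$, then
$N_n(\mu)\ge300$, and $N_n(\mu)>2\sqrt2\,q_n$ for $n\ge19$.
\end{Lemma}
\begin{proof}
Let $\Lambda_r$ be $g_{(r-3,\mu)}$ times the fraction of $\bar S^{(r-3,\mu)}$
made up by large factors. The restriction of $S^{(r-3,\mu)}$ consists of copies
of $S^{(r-4,\mu)}$ and $S^{(r-3,2)}$. So (L1) and ($\dagger$) give
$$N_r(\mu)\ge N_{r-1}(\mu)\quad(r\ge12),\qquad
\Lambda_r\ge\Lambda_{r-1}+c_{r-1}\quad(r\ge9).$$
If $(r-3,\mu)$ and $(r-2,2)$ lie in different blocks, then $N_r(\mu)=\Lambda_r$.
They lie in the same block only for $r\equiv2,3\pmod p$ when $\mu=(2,1)$, and for
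$r\equiv0,5\pmod p$ when $\mu=(3)$; in the latter case $p\neq3$.

Take the largest $r\le n$ with different blocks. Then $r\ge n-2$, with equality
only if $p\mid n-3$, and
$$N_n(\mu)\ge c_8+c_9+\dots+c_{r-1}.$$
Since $c_k\ge q_k-k+2$, this sum is at least $196$ for $r=15$ and at least $260$
for $r=16$. For $(n,p,r)=(16,13,14)$ it equals $184$, and for $(17,7,15)$ it
equals $238$. As $2q_n=180,208,238$ for $n=16,17,18$, these three cases follow.
Passing from $n\ge18$ to $n+1$ raises the lower bound by at least
$q_{n-2}-n+4>2(q_{n+1}-q_n)$.

For $p=3$ the sum is $300$ for $r=16$, and it is $595>2\sqrt2\,q_{21}$ for
$r=19$. After that it grows faster than $2\sqrt2\,q_{r+2}$.
\end{proof}

\section{Proof of Theorem A}

\subsection{Preliminary remarks}
Put $\tau_\Q=2c(\hS_n)$ and $\tau_\M=2c(\hA_n)$, so that
$$\tau_\Q\le2^{\lfloor n/2\rfloor}q_n,\qquad
\tau_\M\le2^{\lfloor(n-1)/2\rfloor}q_n .$$
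It suffices to prove that every irreducible $V$ with $\lev V\ge3$ satisfies
\begin{equation}\label{EGoal}
\dim V>\tau_\Q\ \text{ if $V$ has type }\Q,\qquad
\dim V>\tau_\M\ \text{ if $V$ has type }\M .
\end{equation}
This holds whenever $\|V\|>\sqrt2\,\|C_n\|$, and hence whenever
$\|V\|>2^{(n-1)/2}q_n$.

Suppose that $V=D_n(\mu)$ has level $3$. Then $U=A_{n-3}\circledast D^\mu$ has
$\|U\|=2^{k/2}$ with $k\ge n-4$, and $V$ has type $\M$ exactly when $k$ is even.
So $\dim U\ge2^{\lfloor(n-3)/2\rfloor}$ in type $\M$, and
$\dim U\ge2^{\lfloor(n-2)/2\rfloor}$ in type $\Q$. Now \eqref{EGoal} follows from
Lemma~\ref{LThree}. It remains to treat $\lev V\ge4$.

\subsection{The case $n=16$ with $p=3$ or $5$}\label{SS16}
The labels of $A_n$ and $B_n$ are given in \cite[Theorem 3.6]{KT}. By
\cite[Theorems 1.2, 1.3]{Mo}, $C_{15}$ has label $(5,3^3,1)$ for $p=3$ and
$(7,5,3)$ for $p=5$. Adding good nodes to the labels of $A_{15},B_{15},C_{15}$
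and using (L2), we see that the following labels have level at most $3$:
\begin{align*}
p=3:&\quad(3^5,1),\ (4,3^3,2,1),\ (5,3^3,2),\ (5,4,3^2,1);\\
p=5:&\quad(5^3,1),\ (6,5,4,1),\ (7,5,4),\ (8,5,3),\ (7,6,3).
\end{align*}
There remain six labels for $p=3$ and fourteen for $p=5$.

The table counts large factors of $\res_{13}D^\la$. A word $i_1i_2i_3$ means that
good nodes of contents $i_1,i_2,i_3$ are removed in this order. By \eqref{EBr},
each step multiplies the count by $\eps_i$, and by a further $2$ if $i\ne0$ and
the current type is $\Q$. The letter $b$ means removal of the bottom normal node,
counted once. No word ends at the label of $A_{13}$ or $B_{13}$.
{\small
$$\begin{array}{llr|llr|llr}
\multicolumn{3}{c|}{p=3}&\multicolumn{3}{c|}{p=5,\ \text{type }\Q}&
\multicolumn{3}{c}{p=5,\ \text{type }\M}\\ \hline
(7,4,3,2)&100&40&(9,6,1)&001&12&(9,5,2)&110&8\\
(7,5,3,1)&010&12&(8,6,2)&100&12&(7,6,2,1)&000&6\\
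(6,5,3,2)&110&16&(9,4,3)&211&24&(9,4,2,1)&011&12\\
(6,5,4,1)&001&12&(7,5,3,1)&002,020,200&12&(8,4,3,1)&022,220&8\\
(8,5,2,1)&011&12&(8,5,2,1)&001,010&12&(5,5,4,2)&110&8\\
(6,4,3,2,1)&001,b10&12&(6,5,3,2)&100&12&(7,4,3,2)&110,112&8
\end{array}$$}%
By Lemma~\ref{LSmall}(iii), for $p=3$ we obtain
\begin{equation}\label{E163}
\lev V\ge4\ \Longrightarrow\ \|V\|\ge12\cdot3456/\sqrt2=162\cdot2^{15/2}.
\end{equation}

For $p=5$ we have $12\cdot2240>23040=\tau_\Q$ and $6\cdot2240>11520=\tau_\M$.
Two labels remain, both of type $\Q$.

For $(6,4,3,2,1)$, each of the words $010211$ and $012011$ gives $8$ copies of
the projective supermodule $D^{(6,3,1)}$, of dimension $1600$. So
$\dim V\ge25600$.

For $(5,5,3,2,1)$, the words $001$ and $b10$ together give $8$ copies of
$D^{(5,4,3,1)}$, and $b12$ gives $2$ copies of $D^{(5,5,2,1)}$. The restriction
of $D^{(5,4,3,1)}$ has the large factors $D^{(5,4,3)}$ and $D^{(5,4,2,1)}$. So
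$\dim V\ge16\cdot1344+2\cdot2240=25984$. This proves \eqref{EGoal} for
$(n,p)=(16,5)$.

\subsection{The case $p\ne3$}
Here each $\Theta$ is a nonzero multiple of an idempotent. So it kills a
supermodule exactly when it kills all composition factors. Let $\lev V\ge4$.
Since $n\ge16$, Theorem~\ref{TDetect} gives $\Theta_4V\ne0$. Therefore:
\begin{itemize}
\item[($\ddagger$)] for $a,j\ge6$ with $a+j\le n$, the restriction $\res_{a,j}V$
has a factor $X\circledast Y$ such that $\Theta_2$ kills neither $X$ nor $Y$. In
particular $X$ and $Y$ are large.
\end{itemize}
For $a=6$ we must have $X=\bar S^{(4,2)}$, which is irreducible of type $\M$ and
dimension $20$. Indeed, $\Theta_2$ kills $S^{(6)}$ and $S^{(5,1)}$ by
\eqref{EEasy}. It kills $S^{(3,2,1)}$ because a product of two disjoint
$3$-cycles has no fixed vector there.

{\em Step 1: $16\le n\le21$ and $(n,p)\neq(16,5)$.}
If $n\ge17$, then ($\ddagger$) gives a factor $X_0\circledast Y'$ of
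$\res_{6,11}V$ with $X_0$ and $Y'$ large. If $n=16$, apply ($\ddagger$) to
$(6,10)$ and restrict $\bar S^{(4,2)}$ to $\T_5$. This gives a factor
$X_0\circledast Y'$ of $\res_{5,11}V$ with $X_0=S^{(3,2)}$ and $Y'$ both large.

Let $a+j=n$ and $j\leq 8$. By (L1), for each $Y$ listed in Lemma~\ref{LUniv} there
is a large $X$ such that $X\circledast Y$ occurs in $\res_{a,j}V$. Adding the
contributions from Lemmas~\ref{LPair} and~\ref{LSmall} gives the lower bounds for
$\dim V$ in the table below. For $p=5$ and $a=11$, the least contribution always
comes from $X=528_\M$.
{\small
$$\begin{array}{c|c|c|cc|cc}
p&n&(a,j)&\text{type }\Q&\tau_\Q\le&\text{type }\M&\tau_\M\le\\ \hline
\ne5&16&(11,5)&1056\cdot24\ \ (p\ne11)&23040&864\cdot14&11520\\
&17&(11,6)&864\cdot36&26624&864\cdot36&26624\\
&18&(11,7)&864\cdot72&60928&864\cdot36&30464\\
&19&(11,8)&864\cdot112&69120&864\cdot112&69120\\
&20&(12,8)&1408\cdot112&155648&1408\cdot112&77824\\
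&21&(13,8)&1664\cdot112&174080&1664\cdot112&174080\\ \hline
5&17&(11,6)&528\cdot56&26112&528\cdot36&13056\\
&18&(11,7)&528\cdot112&52736&528\cdot76&26368\\
&19&(12,7)&1344\cdot76&69120&1344\cdot56&69120\\
&20&(12,8)&1344\cdot112&138240&1344\cdot112&69120\\
&21&(13,8)&2240\cdot112&174080&2240\cdot112&174080
\end{array}$$}%
Each bound exceeds the threshold beside it.

There remains type $\Q$ with $(n,p)=(16,11)$. Here $\res_{9,7}V$ has a factor
$X_1\circledast Y_1$ with $\Theta_3X_1\ne0$ and $Y_1$ not basic. The restriction
$\res_5Y_1$ contains $12_\Q$ and at least one of $4_\M$, $8_\Q$. These factors
are paired with supermodules $X$ of level at least $3$, for which
$\dim X\ge1056$. So $\dim V\ge16\cdot1056+8\cdot864=23808>23040$.

{\em Step 2: $22\le n\le26$.}
By Lemma~\ref{LSmall}, a large $X$ has $\|X\|\ge528$, $950$, $1176$ for
$a=11,12,13$ respectively. For $n=22,23,24,25$, apply ($\ddagger$) to $(11,11)$,
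$(11,12)$, $(12,12)$, $(12,13)$. In each case
$\|V\|\ge\|X\|\,\|Y\|>2^{(n-1)/2}q_n$. For $n=26$ use $(13,13)$. Then
$\dim V\ge1664^2>2252800\ge\tau_\Q$ in type $\Q$, and half of this in type $\M$,
where $\tau_\M\le1126400$.

{\em Step 3: $n\ge27$.}
We use induction on $n$, and apply ($\ddagger$) to $(11,n-11)$. By \eqref{EGoal}
for $n-11$, we have $\|Y\|\ge\|C_{n-11}\|$. Hence
$$\|V\|\ge528\cdot2^{(n-14)/2}c_{n-11}
>5.8\cdot2^{(n-1)/2}(q_{n-11}-n+13)>2^{(n-1)/2}q_n .$$

\subsection{The case $p=3$}
We prove by induction on $n\ge16$ that
\begin{equation}\label{EStrong}
\lev V\ge3\ \Longrightarrow\ \|V\|>\sqrt2\,\|C_n\| .
\end{equation}
For $n=16,17,18$ the right-hand side equals $90\cdot2^{15/2}$,
$102\cdot2^{15/2}$ and $103\sqrt2\cdot2^8$ respectively; note that
$103\sqrt2<146$.

For level $3$ we have $\|V\|=2^{(n-3-\ka_n)/2}N_n((2,1))$, so \eqref{EStrong}
follows from Lemma~\ref{LThree}. Together with \eqref{E163}, that lemma also gives
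\begin{equation}\label{E150}
\|X\|\ge150\cdot2^{15/2}\quad\text{for every irreducible $\T_{16}$-supermodule
$X$ of level at least }3 .
\end{equation}
This settles $n=16$.

Let $n\ge17$, $\lev V\ge4$ and $\Delta=\{n-2,n-1,n\}$. Then $\theta_\Delta V$ has
a $\T_{n-3}$-composition factor $W$ of level at least $3$. This follows from (L2)
if $\lev V\ge6$, and from Theorem~\ref{TLevel}(iv) otherwise.

If $n=17$ or $18$, then $\res_{16}V$ has a factor $X$ of level at least $3$, by
(L1). So $\|V\|\ge\|X\|\,\|A_{n-16}\|$, and \eqref{E150} gives \eqref{EStrong}.

Let $n\ge19$, and put $x=\sigma-1$. Then $x^2=\theta_\Delta$ and $x^3=0$. The
filtration $V\supseteq xV\supseteq x^2V$ is stable under $\T_{n-3}\otimes\T_2$,
where $\T_2$ is generated by $t_{n-1,n}$, and under the endomorphisms of $V$.
Multiplication by $x$ gives $\T_{n-3}$-surjections
$$V/xV\to xV/x^2V\to x^2V .$$
So $W\circledast A_2$ occurs in each of the three layers. By Lemma~\ref{LPair}
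and induction,
$$\|V\|\ge3\sqrt2\,\|W\|>6\,\|C_{n-3}\|\ge\sqrt2\,\|C_n\| .$$
The last inequality is equivalent to $3c_{n-3}\ge2c_n$. This holds for $n\ge19$,
since
$$3c_{n-3}-2c_n=\tfrac12(n-4)(n-19)-2\ka_{n-2}-(n-11)\ka_n .$$
The proof of Theorem A is complete. \qed

\section{Proof of Theorem B}

\begin{Lemma}\label{LExp}
Let $V$ be irreducible, $3r<n$ and $\Theta_rV\ne0$. Then
$\|V\|\ge2^{(n-2)/2}(3/2)^{r-1}$.
\end{Lemma}
\begin{proof}
Let $p\ne3$ and $k=\lfloor r/2\rfloor$. As in ($\ddagger$), the restriction of
$V$ to $\T_6^{\otimes k}\otimes\T_{n-6k}$ has a factor
$(\bar S^{(4,2)})^{\circledast k}\circledast E$. By Lemma~\ref{LPair} and
\eqref{EMin},
$$\|V\|\ge20^k\,2^{(n-6k-2)/2}=2^{(n-2)/2}(5/2)^k ,$$
which is enough.

Let $p=3$. Then $\Theta_r$ is the sum of the elements of a $3$-group of order
$3^r$, so $\dim V\ge3^r\dim\Theta_rV$. Also $\Theta_rV$ is a nonzero
$\T_2^{\otimes r}\otimes\T_{n-3r}$-supermodule. So its dimension is at least
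$2^{r/2}\,2^{(n-3r-2)/2}$. The claim follows, since $\|V\|\ge\dim V/\sqrt2$.
\end{proof}

Let $n\ge50m$ and put $\beta_k=\binom{n-2k-2}k$. Let $W$ be a constituent of an
irreducible supermodule $V$ of level $k\ge m$.

Suppose that $k=m$. Among the $U=A_{n-m}\circledast D^\mu$, both $\dim U$ and
$2^{-a(U)}\dim U$ are least for $D^\mu=E_m$. The minimum of $2^{-a(U)}\dim U$ is
$e_m(\hS_n)$, and that of $\frac12\dim U$ is $e_m(\hA_n)$. So
Theorem~\ref{TLevel}(ii),(iii) gives the lower bound, and also the last assertion
of Theorem~B.

Suppose that $k>m$. It suffices to prove that
$$\|V\|\ge3\beta_m\cdot2^{(n-4)/2}.$$
Indeed, this gives $\dim W\ge2^{(n-\epsilon)/2}\beta_m\ge e_m(G)\beta_m$. If
$n\ge3k+4$, then Theorem~\ref{TLevel} and \eqref{EMin} give
\begin{equation}\label{ETame}
\|V\|\ge2^{(n-4)/2}\max(\beta_k,3^k).
\end{equation}
For $i+1\le n/8$ we have
$$\frac{\beta_{i+1}}{\beta_i}\ge\frac{(n-3i-4)^3}{(i+1)n^2}>1,$$
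and the middle term exceeds $3$ for $i=m$. So \eqref{ETame} settles the case
$k\le n/8$.

For larger $k$ we use the estimate
$$3\beta_m\le3(en/m)^m\le3(50e)^{n/50}\le\tfrac12(3/2)^{n/3},$$
valid for $n\ge50$. If $n/8<k\le(n-4)/3$, then $3^k>(3/2)^{n/3}$, and
\eqref{ETame} applies again.

Finally, let $k>(n-4)/3$, and put $r=\lfloor(n-4)/3\rfloor\ge n/3-2$. Then
$\Theta_rV\ne0$ by Theorem~\ref{TDetect}. Lemma~\ref{LExp} gives
$$\|V\|\ge2^{(n-4)/2}\cdot\tfrac{16}{27}(3/2)^{n/3}>3\beta_m\cdot2^{(n-4)/2}.$$
This proves Theorem B. \qed

\begin{thebibliography}{KMT}
\bibitem[HH]{HH} P.N. Hoffman and J.F. Humphreys, {\em Projective
Representations of the Symmetric Groups}, Oxford University Press, 1992.

\bibitem[J1]{J1} G.D. James, {\em The Representation Theory of the Symmetric
Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[J2]{J2} G.D. James, On the minimal dimensions of irreducible
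representations of symmetric groups, {\em Math. Proc. Cambridge Philos. Soc.}
94 (1983), 417--424.

\bibitem[K]{K} A. Kleshchev, {\em Linear and Projective Representations of
Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[KLT]{KLT} A. Kleshchev, M. Larsen and P.H. Tiep, Level, rank, and
tensor growth of representations of symmetric groups, arXiv:2212.06256.

\bibitem[KMT]{KMT} A. Kleshchev, L. Morotti and P.H. Tiep, Lower bounds for
dimensions of irreducible representations of symmetric groups, arXiv:1903.09853.

\bibitem[KS]{KS} A. Kleshchev and V. Shchigolev, Modular branching rules for
projective representations of symmetric groups and lowering operators for the
supergroup $Q(n)$, {\em Mem. Amer. Math. Soc.} 220 (2012).

\bibitem[KT]{KT} A.S. Kleshchev and P.H. Tiep, Small-dimensional projective
representations of symmetric and alternating groups, {\em Algebra Number Theory}
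6 (2012), 1773--1816. Numbering as in arXiv:1106.3123.

\bibitem[MA]{MA} C. Jansen, K. Lux, R. Parker and R. Wilson, {\em An Atlas of
Brauer Characters}, Oxford University Press, 1995, and the online decomposition
matrices of the Modular Atlas project, RWTH Aachen.

\bibitem[Mo]{Mo} L. Morotti, Composition factors of 2-parts spin representations
of symmetric groups, {\em Algebr. Comb.} 3 (2020), 1283--1291. Numbering as in
arXiv:1912.09427.

\bibitem[Mu]{Mu} J. M\"uller, On low-degree representations of the symmetric
group, arXiv:1511.06989.

\bibitem[W]{W} D.B. Wales, Some projective representations of $S_n$,
{\em J. Algebra} 61 (1979), 37--57.
\end{thebibliography}

\end{document}
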